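\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\vp}{\mathsf v}

\begin{document}

\title[A Short Proof of the Weighted Ax-Katz-Wilson Theorem]{A Short Proof of the Weighted Ax-Katz-Wilson Theorem by Polynomial Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11T06, 11B65, 11D79}
\keywords{Chevalley-Warning Theorem, Ax-Katz Theorem, Weisman-Fleck Congruence, Integer Valued Polynomial}

\begin{abstract}
The Ax-Katz Theorem bounds from below the power of $p$ dividing the number of solutions to a polynomial system over a finite field of characteristic $p$. Building on work of Wilson and Sun, Grynkiewicz extended the prime field case to congruences modulo varying powers of $p$, with polynomial weights, and with each variable running over an arbitrary complete system of residues modulo $p$. His proof rests on the weighted Weisman-Fleck congruence and on Wilson's lemma for approximating periodic functions by polynomials. We give a short, self-contained proof of the full theorem that uses neither. After a linear change of variables, the generating polynomial for the values of the system is divisible by a large fractional power of $p$, and the theorem follows on dividing it, with remainder, by monic polynomials. The same argument yields the weighted Weisman-Fleck congruence itself, as well as a weighted form of the Ax-Katz Theorem of Clark and Schauz for finite abelian $p$-groups.
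\end{abstract}

\maketitle

\section{Introduction and Notation}

\subsection{Basic Notation}
Throughout, $p$ is a prime, $\vp_p$ is the $p$-adic valuation, with $\vp_p(0)=\infty$, and $\varphi$ is the Euler totient function. We count $1$ among the powers of $p$. We write $\N_0=\{0,1,2,\ldots\}$, and $[a,b]$ stands for the set of integers from $a$ to $b$. A set $\mathcal I\subseteq\Z$ meeting every residue class modulo $q$ exactly once is a \emph{complete system of residues modulo $q$}. A polynomial $P\in\Q[X_1,\ldots,X_n]$ is \emph{integer valued} if $P(\Z^n)\subseteq\Z$. The basic examples are the binomial polynomials $\binom{X}{u}=X(X-1)\cdots(X-u+1)/u!$ for $u\in\N_0$.

\subsection{Introduction}
When a polynomial system over a finite field has many variables in relation to its degrees, its number of solutions is divisible by the characteristic. This is the theorem of Chevalley \cite{Chevalley} and Warning \cite{Warning}. It was sharpened as follows by Ax \cite{Ax}, for one equation, and by Katz \cite{Katz}.

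\begin{theorem}[Ax-Katz Theorem]\label{thm-ax-katz}
Let $s,m\geq 1$ and let $f_1,\ldots,f_s\in\mathbb F_q[X_1,\ldots,X_n]$ be nonzero. If $n>(m-1)\max_i\deg f_i+\sum_{i=1}^s\deg f_i$, then $q^m$ divides the number of common zeros of $f_1,\ldots,f_s$ in $\mathbb F_q^n$.
\end{theorem}

Wilson \cite{Wilson} found an elementary proof for $q=p$. Sun \cite{Sun} adapted it to prime power moduli and polynomial weights, with all variables in $[0,p-1]$. Grynkiewicz \cite[Theorem 1.3]{Gryn} then allowed arbitrary complete systems of residues, arriving at the theorem that concerns us here.

\begin{theorem}[Weighted Ax-Katz-Wilson Theorem]\label{thm-main}
Let $n,s,m\geq 1$ and $m_1,\ldots,m_s\geq 0$ be integers. Suppose $\mathcal I_1,\ldots,\mathcal I_n$ are complete systems of residues modulo the prime $p$, that $f_1,\ldots,f_s\in\Z[X_1,\ldots,X_n]$ are nonzero, and that $w_i\in\Q[X]$ is integer valued of degree $t_i\geq 0$ for $i\in[1,s]$. Let $V$ be the set of points $\mathbf a$ of the box $\mathcal B=\mathcal I_1\times\cdots\times\mathcal I_n$ such that $p^{m_i}$ divides $f_i(\mathbf a)$ for every $i\in[1,s]$, and put
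\[N=\sum_{\mathbf a\in V}\prod_{i=1}^s w_i\Big(\frac{f_i(\mathbf a)}{p^{m_i}}\Big).\]
Then $p^m$ divides $N$ whenever
\begin{equation}\label{hyp}
n>(m-1)\max_{i\in[1,s]}\Big\{1,\;\frac{\varphi(p^{m_i})}{p-1}\deg f_i\Big\}+\sum_{i=1}^s\frac{(t_i+1)p^{m_i}-1}{p-1}\deg f_i.
\end{equation}
\end{theorem}

We refer to \cite{Gryn} for its applications to the Davenport Constant, the Kemnitz Conjecture and the generalized Erd\H{o}s-Ginzburg-Ziv constants. The proofs in \cite{Sun} and \cite{Gryn} both start by quoting the next result. For $w=1$, it is due to Fleck when $q=p$ (see \cite[p.~274]{Dickson}) and to Weisman \cite{Weisman} in general. Wan \cite{Wan} obtained the weighted form by estimating the $\psi$-operator of Iwasawa Theory. Sun and Wan \cite{SunWan} reproved it by an induction, using a convolution identity and taking Weisman's theorem as the base case.

\begin{theorem}[Weighted Weisman-Fleck Congruence]\label{thm-fleck}
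Let $q$ be a power of $p$, let $n\in\N_0$ and $r\in\Z$, and let $w\in\Q[X]$ be integer valued of degree $t\geq 0$. Then
\[\vp_p\Bigg(\sum_{\substack{k\in[0,n]\\ k\equiv r \bmod q}}(-1)^k\binom nk w\Big(\frac{k-r}{q}\Big)\Bigg)\geq\frac{n-(t+1)q+1}{\varphi(q)}.\]
\end{theorem}

From Theorem \ref{thm-fleck}, those proofs derive a weighted form of Wilson's Lemma, which matches each weighted indicator function modulo $p^m$ by a polynomial whose coefficients have controlled valuations. These polynomials are multiplied out, and in each term the valuation of the coefficient is balanced against that of a sum over the box. Two later approaches treat the unweighted case. Cao and Wan \cite{CaoWan} use Witt vectors to deduce it from Theorem \ref{thm-ax-katz}. Clark and Schauz \cite{CS2,CS3} prove group-theoretic versions by combining the results of Weisman and Wilson with the functional degree of Aichinger and Moosbauer \cite{AM}.

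Our purpose is to prove Theorem \ref{thm-main} directly. The number $N$ is a linear function of the generating polynomial
\[F=\sum_{\mathbf a\in\mathcal B}z_1^{f_1(\mathbf a)}\cdots z_s^{f_s(\mathbf a)},\]
and it depends only on the remainder of $F$ modulo the polynomials $(z_i^{p^{m_i}}-1)^{t_i+1}$. We substitute $z_i=1+\pi^{\deg f_i}Y_i$, where $\pi$ is a suitable root of $p$. Then $F$ becomes divisible by $\pi^{(p-1)n}$, while each divisor becomes a constant multiple of a \emph{monic} polynomial over $\Z[\pi]$. The remainder is therefore still divisible by $\pi^{(p-1)n}$, and the theorem follows because the remainder has small degree. This one division takes the place of Theorem \ref{thm-fleck}, of Wilson's Lemma, and of the term by term balancing. The whole proof is in Section \ref{sec-alg}, and it assumes none of the results mentioned above.

The ingredients have precedents. Lemma \ref{lem-box} is a rescaled form of Wilson's estimate for sums over a box \cite[Lemma 4]{Wilson}, extended to general boxes in \cite{Gryn}, and we follow Clark and Schauz \cite[Section 3]{CS3} in proving it with the binomial basis. Measuring degrees by fractional powers of $p$ is familiar from the method of Dwork \cite{Dwork}, and our division is an elementary instance of Weierstrass division on a $p$-adic disc. Its counterpart modulo $p$, where $z^q-1=(z-1)^q$, is the group algebra argument of Olson \cite{Olson}. The linear function we use is, in one variable, a combination of the coefficients of the iterated $\psi$-operator studied in \cite{Wan}. What we have not found in earlier work is the use of the division, applied to $F$ as a whole, to prove results of Ax-Katz type.

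In Section \ref{sec-app}, we give two further applications of the argument. The first is a proof of Theorem \ref{thm-fleck} in a few lines. The second is the following extension of Theorem \ref{thm-main}, whose unweighted case gives the main theorem of \cite{CS3}.

\begin{theorem}\label{thm-ext}
Define $N$ as in Theorem \ref{thm-main}, but let each $\mathcal I_j$ be a complete system of residues modulo $p^{\alpha_j}$, where $\alpha_j\geq 1$, and let each $f_i$ be any integer valued polynomial of degree at most $d_i\in\N_0$. Then, for every positive integer $D\geq\max_i\varphi(p^{m_i})d_i$,
\[D\,\vp_p(N)\geq\sum_{j=1}^n\sum_{\ell=1}^{\alpha_j}\min\{D,\varphi(p^\ell)\}-\sum_{i=1}^s\big((t_i+1)p^{m_i}-1\big)d_i.\]
\end{theorem}

\subsection{Additional Notation}
Given an integer $D\geq 1$, we set
\[\pi=p^{1/D}\in\R\quad\mbox{ and }\quad R=\Z[\pi].\]
Divisibility by a power of $\pi$ always refers to $R$, or to a polynomial ring over $R$. For integers $x$ and $c$, we have
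\begin{equation}\label{descent}
x\in\pi^cR\quad\Longrightarrow\quad D\,\vp_p(x)\geq c,
\end{equation}
since the rational number $x^D/p^c=(x/\pi^c)^D$ is then an algebraic integer, and so lies in $\Z$.

\section{Proof of the Weighted Ax-Katz-Wilson Theorem}\label{sec-alg}

We need two short lemmas, one for each entry of the maximum in \eqref{hyp}. The first is the usual lifting of a congruence to $p$-th powers, and it provides the monic divisors.

\begin{lemma}\label{lem-monic}
Let $q$ be a power of $p$, let $d\in\N_0$, and suppose $D\geq\varphi(q)d$. Then $(1+\pi^dY)^q-1$ is $\pi^{dq}$ times a monic polynomial of degree $q$ in $R[Y]$.
\end{lemma}

\begin{proof}
The leading term is $\pi^{dq}Y^q$, so we need only show divisibility by $\pi^{dq}$. This is clear for $q=1$. For $q>1$, put $\lambda=\pi^{dq/p}$. By induction, $(1+\pi^dY)^{q/p}=1+\lambda U$ with $U\in R[Y]$. Each term in the binomial expansion of $(1+\lambda U)^p-1$ is divisible by $p\lambda$ or by $\lambda^p$. As $\lambda^{p-1}=\pi^{\varphi(q)d}$ divides $p=\pi^D$, every term is divisible by $\lambda^p=\pi^{dq}$.
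\end{proof}

The second is Wilson's estimate. In our normalization, it says that each variable contributes a factor of $\pi^{p-1}$.

\begin{lemma}\label{lem-box}
Let $\mathcal B=\mathcal I_1\times\cdots\times\mathcal I_n$ be a product of complete systems of residues modulo $p$, let $P\in\Q[X_1,\ldots,X_n]$ be integer valued of degree at most $r\in\N_0$, and suppose $D\geq p-1$. Then $\pi^{(p-1)n}$ divides $\pi^r\sum_{\mathbf a\in\mathcal B}P(\mathbf a)$.
\end{lemma}

\begin{proof}
Expand $P$ in the basis of products $\binom{X_1}{u_1}\cdots\binom{X_n}{u_n}$ with $u_1+\ldots+u_n\leq r$. The coefficients are iterated finite differences of $P$ at the origin, and hence are integers. The sum over $\mathcal B$ of such a product splits into $n$ factors, so it suffices to show that
\begin{equation}\label{one-var}
\pi^{p-1}\quad\mbox{divides}\quad\pi^u\sum_{a\in\mathcal I_j}\binom au\qquad\mbox{for all $u\in\N_0$ and $j\in[1,n]$}.
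\end{equation}
This is trivial for $u\geq p-1$. If $u<p-1$, then $p\nmid u!$, so $\binom au$ modulo $p$ depends only on $a$ modulo $p$. Thus
\[\sum_{a\in\mathcal I_j}\binom au\equiv\sum_{a=0}^{p-1}\binom au=\binom p{u+1}\equiv 0\mod p,\]
and $\pi^{p-1}$ divides $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Write $q_i=p^{m_i}$, $d_i=\deg f_i$ and $e_i=(t_i+1)q_i$, and set
\[D=\max_{i\in[1,s]}\{p-1,\;\varphi(q_i)d_i\}\quad\mbox{ and }\quad A=\sum_{i=1}^s(e_i-1)d_i.\]
The hypothesis \eqref{hyp} reads $(p-1)n-A>(m-1)D$. By \eqref{descent}, it is therefore enough to prove that $N\in\pi^{(p-1)n-A}R$. Replacing $f_i$ by $f_i+cq_i$ and $w_i(X)$ by $w_i(X-c)$, for a large integer $c$, changes neither $N$ nor any degree, so we may assume each $f_i$ is positive on $\mathcal B$.

\smallskip

\textbf{Step 1: The generating polynomial.} In $R[Y_1,\ldots,Y_s]$, let
\[z_i=1+\pi^{d_i}Y_i\quad\mbox{ and }\quad F=\sum_{\mathbf a\in\mathcal B}z_1^{f_1(\mathbf a)}\cdots z_s^{f_s(\mathbf a)}.\]
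The coefficient of $Y_1^{k_1}\cdots Y_s^{k_s}$ in $F$ is
\[\pi^{k_1d_1+\ldots+k_sd_s}\sum_{\mathbf a\in\mathcal B}\binom{f_1(\mathbf a)}{k_1}\cdots\binom{f_s(\mathbf a)}{k_s}.\]
The summand is an integer valued polynomial in $\mathbf a$ of degree at most $k_1d_1+\ldots+k_sd_s$. Hence Lemma \ref{lem-box} gives $F=\pi^{(p-1)n}H$ with $H\in R[Y_1,\ldots,Y_s]$.

\smallskip

\textbf{Step 2: Reading off $N$.} The monomials in $z_1,\ldots,z_s$ form a basis of the real vector space $\R[Y_1,\ldots,Y_s]$. Define a linear map $L:\R[Y_1,\ldots,Y_s]\rightarrow\R$ by
\[L(z_1^{x_1}\cdots z_s^{x_s})=\begin{cases}\prod_{i=1}^sw_i(x_i/q_i)&\mbox{if $q_i\mid x_i$ for all $i\in[1,s]$,}\\ 0&\mbox{otherwise.}\end{cases}\]
Then $L(F)=N$, and $L$ takes integer values on $\Z[z_1,\ldots,z_s]$. Moreover, $L$ vanishes on every multiple of $(z_i^{q_i}-1)^{t_i+1}$. Indeed, if $M$ is a monomial in $z_1,\ldots,z_s$, then $y\mapsto L(Mz_i^{q_iy})$ is a polynomial function of degree at most $t_i$ on $\N_0$, and $L\big(M(z_i^{q_i}-1)^{t_i+1}\big)$ is its $(t_i+1)$-th finite difference at $0$.

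\smallskip

\textbf{Step 3: Division.} By Lemma \ref{lem-monic}, $(z_i^{q_i}-1)^{t_i+1}$ is a nonzero real multiple of a monic polynomial $G_i\in R[Y_i]$ of degree $e_i$. Dividing $H$ by $G_1,\ldots,G_s$ in turn leaves a remainder $H_0\in R[Y_1,\ldots,Y_s]$ of degree at most $e_i-1$ in each $Y_i$, and $L(H)=L(H_0)$ by Step 2. Every monomial $Y_1^{k_1}\cdots Y_s^{k_s}$ of $H_0$ has $k_1d_1+\ldots+k_sd_s\leq A$, whence
\[L(Y_1^{k_1}\cdots Y_s^{k_s})=\frac{L\big((z_1-1)^{k_1}\cdots(z_s-1)^{k_s}\big)}{\pi^{k_1d_1+\ldots+k_sd_s}}\in\pi^{-A}R,\]
the numerator being an integer. Therefore $N=\pi^{(p-1)n}L(H_0)\in\pi^{(p-1)n-A}R$, as required.
\end{proof}

\section{Further Applications of the Method}\label{sec-app}

Nothing in this section is needed for Theorem \ref{thm-main}. We keep the notation $q_i$, $A$, $z_i$ and $L$ from its proof. Step 3 used no property of $F$ other than its divisibility by a power of $\pi$, and no property of $D$ other than the hypothesis of Lemma \ref{lem-monic}. Thus, for any $d_1,\ldots,d_s,K\in\N_0$, any positive integer $D\geq\max_i\varphi(q_i)d_i$ and any $F\in\Z[z_1,\ldots,z_s]$, we have shown that
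\begin{equation}\label{principle}
F\in\pi^KR[Y_1,\ldots,Y_s]\quad\Longrightarrow\quad D\,\vp_p(L(F))\geq K-A.
\end{equation}
We first apply this to the congruence from which the earlier proofs started.

\begin{proof}[Proof of Theorem \ref{thm-fleck}]
Replacing $r$ by $r-cq$ and $w(X)$ by $w(X-c)$, for a large integer $c$, we may assume $r\leq 0$. Take $s=1$, $d_1=1$, $q_1=q$, $w_1=w$ and $D=\varphi(q)$, so that $A=(t+1)q-1$. The sum in question is $L(F)$ for $F=z_1^{-r}(1-z_1)^n=z_1^{-r}(-\pi Y_1)^n$. Now apply \eqref{principle} with $K=n$.
\end{proof}

For larger systems of residues, only the one-variable estimate \eqref{one-var} has to be replaced.

\begin{proof}[Proof of Theorem \ref{thm-ext}]
Translating the variables, we may assume that every $\mathcal I_j\subseteq\N_0$ and, as before, that every $f_i$ is positive on $\mathcal B$. Let $\kappa_j=\sum_{\ell=1}^{\alpha_j}\min\{D,\varphi(p^\ell)\}$. The polynomial $\sum_{a\in\mathcal I_j}X^a$ vanishes at all $p^{\alpha_j}$-th roots of unity other than $1$, so it is divisible in $\Z[X]$ by the product of the cyclotomic polynomials $\Phi_{p^\ell}$ for $\ell\in[1,\alpha_j]$. Since $\Phi_{p^\ell}(X)\equiv(X-1)^{\varphi(p^\ell)}$ modulo $p$, the polynomial $\Phi_{p^\ell}(1+\pi Y)$ is divisible by $\pi^{\min\{D,\varphi(p^\ell)\}}$. Hence $\pi^{\kappa_j}$ divides
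\[\sum_{a\in\mathcal I_j}(1+\pi Y)^a=\sum_{u\geq 0}\Big(\pi^u\sum_{a\in\mathcal I_j}\binom au\Big)Y^u,\]
which is \eqref{one-var} with $\kappa_j$ in place of $p-1$. The binomial expansions in Lemma \ref{lem-box} and Step 1 now show that the generating polynomial $F$ is divisible by $\pi^{\kappa_1+\ldots+\kappa_n}$. As $L(F)=N$, the theorem follows from \eqref{principle}.
\end{proof}

We close by explaining how Theorem \ref{thm-ext} gives \cite[Theorem 1.6]{CS3}. That result concerns the set $V$ of common zeros of maps $\bigoplus_{j=1}^n\Z/p^{\alpha_j}\Z\rightarrow\Z/p^{m_i}\Z$ of functional degree at most $d_i$, where $m_i,d_i\geq 1$. Such maps are induced by integer valued polynomials of degree at most $d_i$ \cite[Section 3.1]{CS3}, so Theorem \ref{thm-ext} applies with all $w_i=1$. List the numbers $\varphi(p^\ell)$, for $j\in[1,n]$ and $\ell\in[1,\alpha_j]$, as $c_1\leq\ldots\leq c_\alpha$. Let $D_0=\max_i\varphi(p^{m_i})d_i$, and let $b$ be the largest index with $c_b\leq D_0$. Taking $D=D_0$ gives
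\[\vp_p(|V|)\geq\Big\lceil\frac{c_1+\ldots+c_b-A}{D_0}\Big\rceil+\alpha-b,\]
which is the bound of Clark and Schauz when $c_1+\ldots+c_b>A$. Otherwise, their bound is $\vp_p(|V|)\geq\alpha-\tau$, where $\tau\in[b,\alpha]$ is the largest index with $c_1+\ldots+c_\tau\leq A$. This is trivial if $\tau=\alpha$. If $\tau<\alpha$, it follows on taking $D=c_{\tau+1}>D_0$, for then
\[D\,\vp_p(|V|)\geq(c_1+\ldots+c_{\tau+1}-A)+(\alpha-\tau-1)D>(\alpha-\tau-1)D.\]

\end{document}
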